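# Kummer theory without degree bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let X be a subvariety of a semiabelian variety S in characteristic zero. Bays, Gavrilovich and Hils proved that, if X lies in no proper coset, then [n]⁻¹(X) has boundedly many irreducible components, uniformly in n and in algebraic families. We replace [n] by an arbitrary translated homomorphism φ: H → S from an arbitrary semiabelian variety. The number of components of φ⁻¹(X) lying in no proper coset is bounded independently of H and φ, again uniformly in families. For subvarieties of tori, the bound therefore depends only on the number of monomials in the defining equations. For hypersurfaces in tori we make it explicit.

## 1. Results

Throughout, $k$ is algebraically closed of characteristic zero. A *coset* is a translate of an algebraic subgroup. An *affine map* of semiabelian varieties is a homomorphism followed by a translation.

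An irreducible closed subvariety $Y$ of a semiabelian variety $H$ is *free* if it lies in no proper coset. Its *Kummer index* is
$$\kappa(Y)=\sup_{n\ge1}\#\{\text{irreducible components of }[n]^{-1}Y\}.$$
It is *Kummer-generic* if $\kappa(Y)=1$.

### Previous results

Finiteness of $\kappa$ for free hypersurfaces in tori, with bounds in terms of the degree, goes back to Ritt [Ri] and Gourin [Go]. Zilber [Zi] proved finiteness for all free subvarieties of tori. Bays, Gavrilovich and Hils [BGH], using an idea of Gabber, proved that $\kappa$ is bounded in every algebraic family of free subvarieties of semiabelian varieties, in any characteristic. Such a family has bounded degree.

For varieties of unbounded degree, the closest results I know are the following.

- The toric Bertini theorem of Zannier [Za2] and Fuchs–Mantova–Zannier [FMZ] gives irreducibility above most cosets for suitable finite covers of a torus. In that setting the number of components is bounded in advance by the degree of the cover.
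- Amoroso and Sombra [AS] describe the factorizations of $F(t^{a_1},\dots,t^{a_n},z)$ for fixed $F$, so the degree in $z$ is fixed. For arbitrary monomial substitutions they state a conjecture [AS, Conjecture 1.5]. It would imply that the number of non-binomial irreducible factors is bounded.
- Fried and Schinzel [FS] classified the reducible quadrinomials in several variables. Chuyoon and Shpilka [CS] show that a polynomial with $\ell$ terms and individual degrees at most $d$ has at most $d\log_2\ell$ non-monomial irreducible factors.

### New results

**Theorem 1.** *Let $(S_t)_{t\in T}$ be an algebraic family of semiabelian varieties over $k$, and let $X_t\subseteq S_t$ be an algebraic family of closed subsets. There is an integer $N$ such that, for every $t\in T(k)$, every semiabelian variety $H$ and every affine map $\varphi:H\to S_t$,*
$$\sum_Y\kappa(Y)\le N,$$
*where $Y$ runs over the free irreducible components of $\varphi^{-1}(X_t)$.*

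The case $\varphi=\mathrm{id}$ is the theorem of [BGH] in characteristic zero. In general neither the degree nor the dimension of $\varphi^{-1}(X_t)$ is bounded.

**Corollary 2.** *Let $Y$ be any irreducible component of the intersection of $X_t$ with any coset. After translation, regard $Y$ as a free subvariety of the smallest coset containing it. Then $\kappa(Y)\le N$, and every component of $[N!]^{-1}Y$ is Kummer-generic. Moreover, $Y$ is Kummer-generic if and only if $[p]^{-1}Y$ is irreducible for all primes $p\le N$.*

*Proof.* Apply Theorem 1 to the inclusion of that smallest coset. As in [BGH, §2], $[n]^{-1}Y$ has $|A/nA|$ components, where $A$ is the cokernel of the Kummer map from the absolute Galois group of $k(Y)$ to the Tate module. So $|A|=\kappa(Y)\le N$, and the other assertions follow. ∎

**Corollary 3.** *For each $\ell$ there is $N(\ell)$ with the following property. If $Z\subseteq\mathbb G_m^n$ is defined by Laurent polynomials involving at most $\ell$ monomials altogether, then the Kummer indices of the free components of $Z$ have sum at most $N(\ell)$. In particular, there are at most $N(\ell)$ free components, whatever $n$, the exponents and the coefficients.*

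*Proof.* The monomials define a homomorphism $\mathbb G_m^n\to\mathbb G_m^\ell$, and $Z$ is the preimage of a linear subspace. Linear subspaces form an algebraic family. ∎

The proof of Theorem 1 does not give a value for $N$. For hypersurfaces in tori, a separate argument does.

**Theorem 4.** *Let $f\ne0$ be a Laurent polynomial over $k$ with $\ell$ terms, in any number of variables. Every free component $Y$ of $\{f=0\}$ satisfies*
$$\kappa(Y)\le\binom{\ell-1}{2}.$$
*There are at most $\ell^2 2^{\ell-3}$ free components. Equivalently, up to units, $f$ has at most that many distinct non-binomial irreducible factors.*

This proves the boundedness predicted by the Amoroso–Sombra conjecture, uniformly in the coefficients. We do not prove the conjecture itself, which also describes the factors.

Both restrictions in Theorem 1 are necessary. The curve $x^n=y^n$ has $n$ non-free components. In characteristic $p$, with $q=p^r$, the four-term polynomial
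$$x^q-x+y^q-y=\prod_{a\in\mathbb F_q}(x+y-a)$$
defines $q-1$ free components. So the theorem fails in every positive characteristic.

### Method

We reduce to the case where a free component $Y$ is a curve. We show that $Y$ rarely meets the locus where $\varphi$ fails to be transversal to $X$ (§3). We then find a larger free variety $Y_1$, pulled back from a quotient of $S$, in which $Y$ has a very positive normal bundle (§4). This forces $\deg Y$ to be a definite fraction of $\deg Y_1$. Bézout's theorem and induction finish the proof (§5).

The transversality lemma uses Ax's argument [Ax]. The auxiliary polynomial in §3 is in the spirit of [Bo] and of the gcd estimates in [CZ]. The use of heights on ultraproducts follows the viewpoint of Ben Yaacov and Hrushovski's globally valued fields. The count in §5 is a quantitative form of Hartshorne's argument on ample normal bundles [Ha]; compare also Nori's weak Lefschetz theorem [No].

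## 2. Reductions

We use two standard facts about semiabelian varieties over algebraically closed fields of characteristic zero.

**(A)** Connected algebraic subgroups have dense torsion. Hence they are defined over any algebraically closed field of definition of the ambient group, and there are countably many of them.

**(B)** If $Z$ is an irreducible subvariety, then $Z-Z$ generates a connected algebraic subgroup $B$. No nonzero invariant 1-form on $B$ vanishes identically on $Z-z_0$, where $z_0\in Z$. Indeed, for large $n$ the sum map $(Z-z_0)^n\to B$ is dominant, hence generically smooth. It pulls an invariant form back to the sum of its restrictions to the factors.

### 2.1. Ultraproducts

By (A), we may enlarge $k$ and assume it uncountable. Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$, and put $K=k^{\mathbb N}/\mathcal U$. Limits over $i$ and the phrase "almost all $i$" refer to $\mathcal U$.

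Any finite collection of varieties, morphisms, coherent sheaves and sections over $K$ is defined over a finitely generated $k$-algebra $A\subset K$. The inclusion $A\subset K$ is an ultraproduct of homomorphisms $A\to k$. These points of $\operatorname{Spec}A$ avoid any given proper closed subset for almost all $i$. Thus an object $Z$ *over $K$* has specializations $Z_i$ over $k$. Identities and constructible properties hold over $K$ if and only if they hold for almost all $i$.

An *internal* object is an arbitrary sequence of objects over $k$, taken modulo $\mathcal U$, with no bound on degrees. Statements about internal objects are meant for almost all $i$, and we often suppress $i$.

**Proposition 5.** *Let $S$ be a semiabelian variety over $K$, let $X\subseteq S$ be closed, and let $\varphi=(\varphi_i:H_i\to S_i)$ be an internal affine map. Then the set $\mathcal Y$ of internal free components of $\varphi^{-1}X$ is finite.*

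The set $\mathcal Y$ is an ultraproduct of finite sets, so it is either finite or uncountable. It will therefore suffice to show that it is countable.

Proposition 5 implies Theorem 1. Suppose that $\varphi_i^{-1}(X_{t_i})$ had at least $i$ free components for each $i$. The point $(t_i)\in T(K)$ would then contradict the proposition. So the number of free components is bounded by some $N$. Now apply this bound to $\varphi\circ[n]$. All components of $[n]^{-1}Y$ are free when $Y$ is free, and their number does not decrease when $n$ is replaced by a multiple. Hence $\sum_Y\kappa(Y)\le N$.

We prove Proposition 5 by induction on $\dim S$. We may assume that $X$ is irreducible. Translating $X$, we may assume that $\varphi$ is a homomorphism. Dividing $H$ by the identity component of $\ker\varphi$, we may assume that $\varphi$ is finite. The cases $H=0$ and $\mathcal Y=\emptyset$ are trivial, and we exclude them.

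If $\varphi(H)$ lies in a proper connected subgroup $S'$ of $S$ defined over $K$, induction applies to $X\cap S'$. So we also assume:

$$\varphi(H)\text{ lies in no proper algebraic subgroup of }S\text{ defined over }K.\tag{1}$$

### 2.2. Transversality

Put $\mathfrak s=\operatorname{Lie}S$. Identify $\operatorname{Lie}H$ with its image $L\subseteq\mathfrak s$, which is a $K$-subspace. Let $V\subseteq\mathfrak s^*$ be the annihilator of $L$, regarded as a space of invariant forms. We identify all tangent spaces with subspaces of scalar extensions of $\mathfrak s$ by translation.

For $Y\in\mathcal Y$, put $F=\prod_i k(Y_i)/\mathcal U$. Let $y=(y_i)$ be the sequence of generic points of the $Y_i$, and put $x=\varphi(y)\in X(F)$.

**Lemma 6.** *The point $x$ is generic in $X$ over $K$, and*
$$T_xX+L_F=\mathfrak s_F,\qquad \dim Y=\dim H-\operatorname{codim}X.$$

*Proof.* Let $X'\subseteq X$ be the locus of $x$ over $K$. For $\eta\in V$, the form $x^*\eta\in\Omega_{F/K}$ is closed. Its contraction with any internal derivation $\partial$ of $F/K$ is zero, because $\varphi_i^*\eta_i=0$. Hence its Lie derivative along $\partial$ is zero.

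Let $\eta_j$ be a basis of $V$, and suppose the $x^*\eta_j$ are linearly dependent over $F$. Choose a shortest relation $\sum a_jx^*\eta_j=0$, with one coefficient equal to $1$. Taking Lie derivatives gives a shorter relation, so $\partial a_j=0$ for all $j$ and all internal $\partial$. Thus $a_j\in K$.

A nonzero invariant form therefore vanishes on $X'$. By (B), $X'$ lies in a coset of a proper subgroup $S'$ defined over $K$. Since $Y$ is free, $\varphi(H)\subseteq S'$. This contradicts (1).

So the $x^*\eta_j$ are independent, which means $T_xX'+L_F=\mathfrak s_F$. Thus $\varphi^{-1}X'$ is smooth at $y$, of dimension $\dim H-\operatorname{codim}X'$. Since $Y$ is a component of both $\varphi^{-1}X'$ and $\varphi^{-1}X$,
$$\dim H-\operatorname{codim}X'=\dim Y\ge\dim H-\operatorname{codim}X.$$
Hence $X'=X$. ∎

### 2.3. Reduction to curves

Write $S$ as an extension of an abelian variety by $\mathbb G_m^a$, and let $\bar S$ be the associated $(\mathbb P^1)^a$-bundle. It is a smooth projective equivariant compactification with simple normal crossings boundary. Invariant forms have logarithmic poles along that boundary. Fix a projective embedding of $\bar S$, and write $M$ for $\mathcal O(1)$ and its pullbacks.

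By Lemma 6, all members of $\mathcal Y$ have the same dimension $r\ge1$. Suppose $r\ge2$, and choose a very general hyperplane $\Pi_i$ for each $i$. By Bertini's theorem, $X_i\cap\Pi_i$ is irreducible, and so is $Y_i\cap\varphi_i^{-1}\Pi_i$ for each free component $Y_i$. The latter has dimension $r-1$ and lies in no other component of $\varphi_i^{-1}X_i$.

It is also free. For each of the countably many proper connected subgroups $H'\subset H_i$, the map $Y_i\to H_i/H'$ has nonzero differential at a general point. Since $r\ge2$, this differential remains nonzero on a general hyperplane in the tangent space. Since $\varphi_i$ is unramified, the map is therefore nonconstant on a general hyperplane section.

The hyperplane $\Pi=(\Pi_i)$ is defined over $K$. Replacing $X$ by $X\cap\Pi$ does not decrease the number of free components. Repeating this, we may assume that **every $Y\in\mathcal Y$ is a curve**.

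### 2.4. Compactifications

Let $\bar H$ be the normalization, in the function field of $H$, of the closure of $\varphi(H)$ in $\bar S$. Then $M$ is ample on $\bar H$. Degrees of subvarieties of $H$ will mean the $M$-degrees of their closures. The translation action of $H$ extends to $\bar H$ by normality, so elements of $L$ define regular vector fields on $\bar H$.

Choose a smooth projective variety $\bar X$ over $K$ and a morphism $\bar X\to\bar S$ that is birational onto the closure of $X$. We may assume that the reduced preimage $D$ of the boundary is a simple normal crossings divisor. Invariant forms pull back to closed logarithmic forms, whose residues along the components of $D$ are constant. Dually, we get a map
$$\rho:T_{\bar X}(-\log D)\longrightarrow\mathfrak s\otimes\mathcal O_{\bar X}.$$

By Lemma 6, the induced map to $(\mathfrak s/L)\otimes\mathcal O_{\bar X}$ is generically surjective. Let $\mathcal J$ be its ideal of maximal minors, and let $\Sigma\subsetneq\bar X$ be the subscheme defined by $\mathcal J$. The ideal $\mathcal J$ annihilates the cokernel. If $L=\mathfrak s$, then $\Sigma$ is empty.

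Now fix $Y\in\mathcal Y$. Let $C$ be its smooth projective model, which maps to both $\bar X$ and $\bar H$. Put
$$\delta=\deg_CM=\deg Y.$$

## 3. The curve rarely meets Σ

For a closed subscheme $\Gamma\subsetneq\bar X$ over $K$ and a point $v\in C$, let $v(\Gamma)$ be the order at $v$ of the pulled-back ideal of $\Gamma$. It is finite because $x$ is generic. We also write $v(\cdot)$ for the order of a function or section. Put
$$\lambda(\Gamma)=\lim_i\frac1{\delta_i}\sum_{v\in C_i}v(\Gamma_i).$$

**Proposition 7.** $\lambda(\Sigma)=0$.

*Proof.* We show by Noetherian induction that $\lambda(\Gamma)=0$ for every subscheme $\Gamma$ supported in $\Sigma$. The ideal of $\Gamma$ contains a product of powers of the ideals of its reduced components. So we may assume that $\Gamma$ is integral, and that the assertion holds for all subschemes with smaller support.

Put $d=\dim\bar X$ and $c=\operatorname{codim}\Gamma\ge1$. Let $(\mathcal O,\mathfrak m)$ be the local ring at the generic point of $\Gamma$, and let $E=K(\Gamma)$. Choose regular parameters $u_1,\dots,u_c$, and elements $w_1,\dots,w_{d-c}\in\mathcal O$ lifting a transcendence basis of $E/K$.

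The $du_j$ and $dw_j$ form a basis of $\Omega_{\mathcal O/K}$. We have $\widehat{\mathcal O}=E[[u]]$, with coefficient field containing $K(w)$. For a finite-dimensional $K$-subspace $W\subseteq E$ containing $1$, let $W^n$ be the span of its $n$-fold products. Then $\dim_KW^n=O(n^{d-c})$.

**Step 1: a formal first integral.** We construct a nonzero series $G=\sum_{\beta\ne0}G_\beta u^\beta$, forms $\eta_0,\dots,\eta_r\in V$, series $P_j\in\widehat{\mathcal O}$ and a space $W$ such that
$$dG=\eta_0-\sum_{j=1}^rP_j\eta_j,\qquad G_\beta\in W^{2|\beta|}.\tag{2}$$

Let $V_0\subseteq V$ consist of the forms with zero residue along every component of $D$ containing $\Gamma$. These forms lie in $\Omega_{\mathcal O/K}$.

Since $\Gamma\subseteq\Sigma$, the map $V\otimes_KE\to\Omega_{\bar X}(\log D)\otimes E$ has nonzero kernel. The residues are constants, so this kernel lies in $V_0\otimes_KE$. The kernel of $\Omega_{\bar X}\otimes E\to\Omega_{\bar X}(\log D)\otimes E$ is spanned by differentials of local equations of components of $D$, and these restrict to zero on $\Gamma$. Consequently the restriction map $V_0\otimes_KE\to\Omega_{E/K}$ is not injective.

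We can therefore choose $K$-independent forms $\eta_0,\dots,\eta_r\in V_0$, with $r\ge0$, whose restrictions $\theta_j$ to $\Gamma$ satisfy
$$\theta_1,\dots,\theta_r\text{ are independent over }E,\qquad\theta_0=\sum_{j=1}^r\psi_j\theta_j\quad(\psi_j\in E).$$
Since $\eta_j$ is closed, termwise integration in $u$ gives $\eta_j=\theta_j+dg_j$ with $g_j\in\mathfrak m\widehat{\mathcal O}$.

Choose derivations $\partial_1,\dots,\partial_r$ of $E/K$ dual to $\theta_1,\dots,\theta_r$, and put
$$E_0=\Big\{a\in E:da\in\sum_{j\ge1}E\theta_j\Big\}.$$
If $\sum_{j\ge1}a_j\theta_j$ is closed, then $\sum da_j\wedge\theta_j=0$. Cartan's lemma gives $a_j\in E_0$ and $\partial_la_j=\partial_ja_l$. Apply this to $\theta_0$, and to $da$ for $a\in E_0$. We find that $\psi_j\in E_0$, that $\partial_l\psi_j=\partial_j\psi_l$, and that the $\partial_j$ preserve $E_0$ and commute on it.

For $0\ne\alpha\in\mathbb N^r$ we may thus define $\Psi_\alpha=\partial^{\alpha-e_j}\psi_j$, using any $j$ with $\alpha_j>0$. Then $d\Psi_\alpha=\sum_j\Psi_{\alpha+e_j}\theta_j$. With $g=(g_1,\dots,g_r)$, set
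$$G=g_0-\sum_{\alpha\ne0}\Psi_\alpha\frac{g^\alpha}{\alpha!},\qquad P_j=\sum_\alpha\Psi_{\alpha+e_j}\frac{g^\alpha}{\alpha!}.$$
Differentiation gives
$$dG=dg_0-\sum_j(P_j-\psi_j)\theta_j-\sum_jP_j\,dg_j=\eta_0-\sum_jP_j\eta_j.$$
By Lemma 6, $\eta_0\wedge\dots\wedge\eta_r\ne0$ on $\bar X$. So $G\ne0$.

It remains to bound the coefficients. Suppose finitely many derivations preserve a finitely generated algebra. Each application of one of them raises the degree in the generators by a bounded amount. Hence the $n$-fold derivatives of a fixed element lie in the $(n+1)$-st power of a fixed finite-dimensional subspace.

Apply this to the $\partial/\partial u_j$ on a small affine neighbourhood of the generic point of $\Gamma$, and to the $\partial_j$ on an affine open subset of $\Gamma$. By Taylor's formula we obtain $W$ such that the $u^\beta$-coefficient of each $g_j$ lies in $W^{|\beta|}$, and $\Psi_\alpha\in W^{|\alpha|}$. Only terms with $|\alpha|\le|\beta|$ contribute to $G_\beta$. This proves (2).

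**Step 2: an auxiliary polynomial.** Let $\mu\ge1$ be the order of $G$. After a $K$-linear change of the $u_j$, the coefficient of $u_1^\mu$ in $G$ is nonzero.

Fix an integer $q\ge2$. We claim that, for some $n\ge1$, there is a nonzero $P\in K[w,u]$ of degree at most $n$ with
$$P\in G\widehat{\mathcal O}+\mathfrak m^{qn}\widehat{\mathcal O}.\tag{3}$$

Put $\operatorname{wt}\beta=\beta_1+2(\beta_2+\dots+\beta_c)$. Every monomial of $G$ other than $u_1^\mu$ has weight greater than $\mu$. By (2), we may enlarge $W$ so that it contains the $w_j$ and
$$u_1^\mu\equiv\sum_{\operatorname{wt}\beta>\mu}b_\beta u^\beta\pmod G,\qquad b_\beta\in W^{\operatorname{wt}\beta-\mu}.$$

A polynomial of degree at most $n$ is a sum of terms $au^\beta$ with $a\in W^{n+\operatorname{wt}\beta}$. If $\beta_1\ge\mu$, the congruence replaces such a term by terms of the same form and larger weight. Terms of weight at least $2qn$ lie in $\mathfrak m^{qn}\widehat{\mathcal O}$. So, modulo the ideal in (3), every such polynomial lies in
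$$\sum_{\beta_1<\mu,\ \operatorname{wt}\beta<2qn}W^{n+2qn}u^\beta.$$
For fixed $q$ this space has dimension $O(n^{c-1}n^{d-c})=O(n^{d-1})$. The polynomials form a space of dimension $\binom{n+d}{d}$. The claim follows for large $n$.

**Step 3: counting zeros on $C$.** Put $l=qn$. Approximating the formal series in (2) and (3), we find $G'\in\mathfrak m$ and $Q,P'_j\in\mathcal O$ with
$$P-QG'\in\mathfrak m^l,\qquad \omega:=dG'-\eta_0+\sum_jP_j'\eta_j\in\mathfrak m^l\Omega_{\mathcal O/K}.$$

Consider the finitely many functions $G'$, $Q$, $P-QG'$, $u_j$, $w_j$, and the coefficients of $\omega$ in the basis $du_j,dw_j$. In a projective embedding of $\bar X$, each element of $\mathcal O$ is a quotient of homogeneous forms whose denominator does not vanish identically on $\Gamma$. For an element of $\mathfrak m$, the numerator vanishes on $\Gamma$. Hence there are a form $b$, not vanishing identically on $\Gamma$, and an integer $R\ge1$, independent of $i$, such that each function $a$ in our list satisfies
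$$a\in\mathfrak m^j\ \Longrightarrow\ v(a)\ge j\,v(\Gamma)-R\,v(b)\qquad(v\in C,\ 0\le j\le l).$$

For a rational differential $\xi$ on $C$, let $v(\xi)$ be the order of $\xi/(dt/t)$, where $t$ is a uniformizer at $v$. Then $v(da)\ge v(a)$, with equality when $v(a)\ne0$, because the characteristic is zero. The forms $\eta_j$ vanish on $C$, so
$$v(dG')=v(\omega)\ge l\,v(\Gamma)-2R\,v(b).$$

If $v(\Gamma)>3R\,v(b)$, then $v(G')>0$, so $v(G')=v(dG')$. It follows that
$$v(P)\ge l\,v(\Gamma)-3R\,v(b)\ge(l-1)v(\Gamma).$$
At every other point, $v(\Gamma)\le3R\,v(\Gamma')$, where $\Gamma'$ is the scheme $\Gamma\cap\{b=0\}$. This is because $v(\Gamma')=\min(v(\Gamma),v(b))$.

The function $P$ is nonzero on $C$ by Lemma 6. It has at most $An\delta$ poles, hence at most $An\delta$ zeros. Here $A$ depends only on expressions for the $u_j,w_j$ as rational functions of the projective coordinates on $\bar S$. Summing over $v$, and using $\lambda(\Gamma')=0$, we get
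$$\lambda(\Gamma)\le\frac{An}{qn-1}\le\frac A{q-1}.$$
Since $A$ does not depend on $q$, we conclude that $\lambda(\Gamma)=0$. ∎

## 4. Positivity of the normal directions

Let $B\subseteq S$ be a connected subgroup over $K$, with Lie algebra $\mathfrak b$. Define
$$\mathcal E_B\subseteq\mathfrak b^*\otimes\mathcal O_C$$
to be the subbundle whose generic fibre is the annihilator of $\mathfrak b_F\cap T_xX$.

**Proposition 8.** *There are a connected subgroup $B\ne0$ over $K$ and a rational number $\varepsilon>0$ such that the following holds for almost all $i$. For every $j\ge1$, every invertible subsheaf of $\operatorname{Sym}^j\mathcal E_B$ has degree at most $-j\varepsilon\delta$.*

*Proof.* Put $F^+=\prod_i\overline{k(Y_i)}/\mathcal U$. A projective point $z$ over $\overline{k(Y_i)}$ is represented by a morphism from a smooth projective curve $C'$ with a finite map $\pi:C'\to C_i$. Define its normalized height by
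$$h_i(z)=\frac{\deg z^*\mathcal O(1)}{\delta_i\deg\pi}.$$
For projective points over $F^+$, put $h=\lim_i h_i\in[0,\infty]$. Write $h(a)=h(1:a)$.

We have $h(a+b),h(ab)\le h(a)+h(b)$ and $h(1/a)=h(a)$. The height of a root of a monic polynomial is at most the sum of the heights of its coefficients. Therefore
$$K^+=\{a\in F^+:h(a)=0\}$$
is an algebraically closed field containing $K$. A projective point has height zero exactly when it is defined over $K^+$.

Since $h(x)=1$, the locus $Z$ of $x$ over $K^+$ has positive dimension. Let $B\ne0$ be the subgroup generated by $Z-Z$. It is defined over $K$ by (A), and
$$T_xZ\subseteq\mathfrak b_{F^+}\cap T_xX.$$
Suppose a nonzero $\omega\in\mathfrak b^*_{F^+}$ annihilates the right-hand side and has projective height zero. After scaling, it is an invariant form on $B$ defined over $K^+$. Since $x$ is generic in $Z$ over $K^+$, this form vanishes on $Z-z_0$ for $z_0\in Z(K^+)$. That contradicts (B).

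If $\mathcal E_B=0$, there is nothing more to prove. Otherwise, let $\varepsilon_i$ be the infimum of the projective heights $h_i$ of nonzero vectors in the geometric generic fibre of $\mathcal E_B$. We have just shown that $\lim_i\varepsilon_i>0$. Choose a rational $\varepsilon>0$ below this limit.

For every finite cover $\pi:C'\to C$, every line subbundle of $\pi^*\mathcal E_B$ then has degree at most $-\varepsilon\delta\deg\pi$. This says that the $\mathbb Q$-twisted bundle $\mathcal E_B^*\langle-\varepsilon M\rangle$ is nef. Symmetric powers of nef $\mathbb Q$-twisted bundles are nef [La, Theorem 6.2.12]. In characteristic zero symmetric powers commute with duals, and the assertion follows. ∎

## 5. A lower bound for the degree

Keep $B$ and $\varepsilon$ from Proposition 8. Write $\mathcal E=\mathcal E_B$, and let $e$ be its rank. Put $X_1=\overline{X+B}$. This is the preimage of the closure of the image of $X$ in $S/B$.

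Since $x$ is generic in $X$, it is a smooth point of $X_1$, and generic smoothness gives $T_xX_1=T_xX+\mathfrak b_F$. By Lemma 6, $\varphi$ is transversal to both $X$ and $X_1$ at $y$. Hence the scheme $\varphi^{-1}X_1$ is smooth at $y$, and $Y$ lies in a unique component $Y_1$ of it. This component has dimension $e+1$. It is free because it contains $Y$.

Transversality also gives
$$\frac{T_yY_1}{T_yY}
=\frac{L_F\cap T_xX_1}{L_F\cap T_xX}
\cong\frac{T_xX_1}{T_xX}
\cong\frac{\mathfrak b_F}{\mathfrak b_F\cap T_xX}.\tag{4}$$
Thus the generic fibre of $\mathcal E$ is the conormal space of $Y$ in $Y_1$.

**Proposition 9.** $\deg Y_1\le2(e+1)(2/\varepsilon)^e\deg Y$.

*Proof.* If $e=0$, then $Y_1=Y$. Assume $e\ge1$. Let $\Delta=\sum_vv(\Sigma)[v]$, a divisor on $C$. By Proposition 7,
$$\deg\Delta\le\varepsilon\delta/2$$
for almost all $i$. Fix an index $i$ for which this and the preceding statements hold. The rest of the proof takes place over $k$.

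Let $\mathfrak n$ be the maximal ideal of the regular local ring $\mathcal O_{Y_1,Y}$. Suppose that the restriction to $Y_1$ of a section $s\in H^0(\bar H,M^n)$ vanishes to order at least $j$ along $Y$. By (4), its class modulo $\mathfrak n^{j+1}$ is a rational section $\sigma_j(s)$ of $\operatorname{Sym}^j\mathcal E\otimes M^n$. We claim that
$$\sigma_j(s)\in H^0\big(C,\operatorname{Sym}^j\mathcal E\otimes M^n(j\Delta)\big).\tag{5}$$

Fix $v\in C$, with images $p\in\bar X$ and $p'\in\bar H$. Trivialize $M$ near $p'$, and choose $J\in\mathcal J_p$ with $v(J)=v(\Sigma)$. Let $b\in\mathfrak b$ be a constant vector. Since $J$ annihilates the cokernel of $\rho$ modulo $L$, there is a logarithmic vector field $\xi_b$ near $p$ with
$$\ell_b:=Jb+\rho(\xi_b)\in L\otimes\mathcal O_{\bar X,p}.$$
The pair $\partial_b=(\xi_b,\ell_b)$ is a regular vector field near $(p,p')$ on $\bar X\times\bar H$.

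This vector field is tangent to the fibres of
$$(\bar X\setminus D)\times H\longrightarrow S/B,\qquad(x',y')\longmapsto\varphi(y')-x'\bmod B.$$
It therefore induces a derivation of the local ring, at $(x,y)$, of the scheme-theoretic fibre over $0$. That fibre projects to $\varphi^{-1}X_1$. So in this local ring, $s$ is a sum of products of $j$ elements of $\mathfrak n$ (with no condition if $j=0$).

Regard $\sigma_j(s)$ as a homogeneous polynomial on $\mathfrak b_F$. Since $\ell_b(x)\equiv J(x)b$ modulo $T_xX$, the Leibniz rule gives
$$(\partial_b^js)(x,y)=j!\,J(x)^j\,\sigma_j(s)(b).$$
The left-hand side is regular at $v$. As this holds for every constant $b$, all coefficients of $\sigma_j(s)$ have order at least $-j\,v(\Sigma)$. Finally, $\operatorname{Sym}^j\mathcal E$ is a subbundle of $\operatorname{Sym}^j\mathfrak b^*\otimes\mathcal O_C$. This proves (5).

If the space in (5) is nonzero, Proposition 8 gives
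$$-n\delta-j\deg\Delta\le-j\varepsilon\delta,$$
so $j\le2n/\varepsilon$. For such $j$, the line bundle $M^n(j\Delta)$ has degree at most $2n\delta$. A general linear projection embeds $\mathcal E$ as a subsheaf of $\mathcal O_C^e$. Hence the space in (5) has dimension at most
$$\binom{j+e-1}{e-1}(2n\delta+1).$$

Filter the image of $H^0(\bar H,M^n)\to H^0(\bar Y_1,M^n)$ by order of vanishing along $Y$. Summing the bounds above, this image has dimension at most
$$\binom{\lfloor2n/\varepsilon\rfloor+e}{e}(2n\delta+1).$$
Since $M$ is ample, its dimension is asymptotic to $\deg Y_1\cdot n^{e+1}/(e+1)!$ as $n\to\infty$. Comparing leading terms proves the proposition. ∎

### End of the proof of Proposition 5

To each $Y\in\mathcal Y$ we have attached:

- a nonzero connected subgroup $B\subseteq S$ over $K$;
- an internal free component $Y_1\supseteq Y$ of $\varphi^{-1}(\overline{X+B})$;
- an integer $R$, independent of $i$, with $\deg Y_1\le R\deg Y$.

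There are countably many choices of $B$. For each of them, the induction hypothesis applied to $H\to S/B$ shows that there are finitely many choices of $Y_1$. So there are countably many triples $(B,Y_1,R)$.

Choose an integer $a\ge1$ such that $X$ is cut out in $S$ by forms of degree $a$. Intersect $\bar Y_1$ with these forms, one at a time. The sum of $a^{\dim Z}\deg Z$ over the irreducible components $Z$ never increases. Hence the components of $\varphi^{-1}X$ contained in $Y_1$ have total degree at most $a^{\dim Y_1}\deg Y_1$.

Each triple therefore accounts for at most $Ra^{\dim S}$ members of $\mathcal Y$. So $\mathcal Y$ is countable, hence finite. This proves Proposition 5 and Theorem 1. ∎

## 6. Proof of Theorem 4

We use the Brownawell–Masser inequality [BM] in the following form (see also [Za1]).

> Let $u_1,\dots,u_\ell$, with $\ell\ge3$, be nonzero rational functions on a smooth projective curve of genus $g$ over $k$, with all zeros and poles in a set of $s$ points. Suppose their sum vanishes and no nonempty proper subsum vanishes. Then the pullback of $\mathcal O(1)$ under $(u_1:\dots:u_\ell)$ has degree at most $\binom{\ell-1}{2}\max(0,2g-2+s)$.

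Call a free component of $\{f=0\}$ *minimal for $f$* if no nonempty proper subsum of the terms of $f$ vanishes on it.

**Lemma 10.** *A Laurent polynomial with $\ell\ge3$ terms has at most $\binom{\ell-1}{2}$ minimal components.*

*Proof.* Let $Y_1,\dots,Y_r\subset\mathbb G_m^n$ be the minimal components. There are none if $n=1$.

Suppose $n=2$. Take a smooth projective toric surface whose fan refines the normal fan of the Newton polygon of $f$. The closure of the zero divisor of each factor of $f$ is the nef divisor associated with the Newton polygon of that factor. If $Z$ is the closure of the zero divisor of $f$, then the terms of $f$ generate $\mathcal O(Z)$.

Each $\bar Y_j^2$ is twice the area of a Newton polygon, and it is positive because $Y_j$ is free. Number the components so that $\bar Y_1^2$ is smallest. The Hodge index theorem gives $\bar Y_j\cdot\bar Y_1\ge\bar Y_1^2$ for all $j$.

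Let $g$ be the genus of the normalization of $\bar Y_1$, and let $s$ be the number of its points over the toric boundary. The boundary is an anticanonical divisor, so adjunction gives $2g-2+s\le\bar Y_1^2$. Applying the Brownawell–Masser inequality to the terms of $f$, we obtain
$$r\,\bar Y_1^2\le Z\cdot\bar Y_1\le\binom{\ell-1}{2}\bar Y_1^2.$$
This proves the case $n=2$.

Suppose $n>2$. The stabilizer of a free hypersurface has codimension at least two. Choose a two-dimensional subtorus $T$ that meets the stabilizer of each $Y_j$ in a finite group, and on which the monomials of $f$ remain distinct. Each map $Y_j\to\mathbb G_m^n/T$ is dominant, since otherwise $T$ would stabilize $Y_j$.

For general $c$, the intersection $Y_j\cap cT$ is therefore a nonempty curve. None of its components lies in another $Y_i$ or in the zero set of a proper subsum of $f$.

Nor is any of these components a coset. Such a coset would be a translate of one of finitely many one-dimensional subtori of $T$, determined by the edges of the Newton polygon of $f|_{cT}$. If this happened for a dense set of $c$, translates of one such subtorus would be dense in $Y_j$. That subtorus would then stabilize $Y_j$, contrary to the choice of $T$.

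So $f|_{cT}$ has at least $r$ minimal components, and the case $n=2$ applies. ∎

Every free component $Y$ of $\{f=0\}$ is minimal for some subsum $f_1$, which has at least three terms. Every component of $[m]^{-1}Y$ is then minimal for $f_1\circ[m]$. Lemma 10 gives $\kappa(Y)\le\binom{\ell-1}{2}$. Summing over all subsums, the number of free components is at most
$$\sum_{j=3}^{\ell}\binom\ell j\binom{j-1}{2}\le\binom\ell2\,2^{\ell-2}\le\ell^22^{\ell-3}.$$
This proves Theorem 4. ∎

The bound on $\kappa$ is attained for $\ell=4$. Take $f=1+u+u^{-1}v^3-3v$. Its pullback under the isogeny $(u,v)=(x^3,xy)$ is
$$1+x^3+y^3-3xy=\prod_{\zeta^3=1}(1+\zeta x+\zeta^2y).$$
The kernel of the isogeny permutes the three lines transitively. So $\{f=0\}$ is irreducible and free, with Kummer index $3$.

## References

[AS] F. Amoroso and M. Sombra, *Factorization of bivariate sparse polynomials*, Acta Arith. 191 (2019), 361–381; arXiv:1710.11479.

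[Ax] J. Ax, *On Schanuel's conjectures*, Ann. of Math. 93 (1971), 252–268.

[BGH] M. Bays, M. Gavrilovich and M. Hils, *Some definability results in abstract Kummer theory*, Int. Math. Res. Not. 2014, no. 14, 3975–4000.

[Bo] J.-B. Bost, *Algebraic leaves of algebraic foliations over number fields*, Publ. Math. IHÉS 93 (2001), 161–221.

[BM] W. D. Brownawell and D. W. Masser, *Vanishing sums in function fields*, Math. Proc. Cambridge Philos. Soc. 100 (1986), 427–434.

[CS] A. Chuyoon and A. Shpilka, *On factorization of sparse polynomials of bounded individual degree*, arXiv:2603.07589 (2026).

[CZ] P. Corvaja and U. Zannier, *Some cases of Vojta's conjecture on integral points over function fields*, J. Algebraic Geom. 17 (2008), 295–333.

[FMZ] C. Fuchs, V. Mantova and U. Zannier, *On fewnomials, integral points, and a toric version of Bertini's theorem*, J. Amer. Math. Soc. 31 (2018), 107–134.

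[FS] M. Fried and A. Schinzel, *Reducibility of quadrinomials*, Acta Arith. 21 (1972), 153–171.

[Go] E. Gourin, *On irreducible polynomials in several variables which become reducible when the variables are replaced by powers of themselves*, Trans. Amer. Math. Soc. 32 (1930), 485–501.

[Ha] R. Hartshorne, *Cohomological dimension of algebraic varieties*, Ann. of Math. 88 (1968), 403–450.

[La] R. Lazarsfeld, *Positivity in Algebraic Geometry II*, Springer, 2004.

[No] M. V. Nori, *Zariski's conjecture and related problems*, Ann. Sci. École Norm. Sup. 16 (1983), 305–344.

[Ri] J. F. Ritt, *A factorization theory for functions $\sum a_ie^{\alpha_ix}$*, Trans. Amer. Math. Soc. 29 (1927), 584–596.

[Za1] U. Zannier, *Some remarks on the S-unit equation in function fields*, Acta Arith. 64 (1993), 87–98.

[Za2] U. Zannier, *Hilbert irreducibility above algebraic groups*, Duke Math. J. 153 (2010), 397–425.

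[Zi] B. Zilber, *Covers of the multiplicative group of an algebraically closed field of characteristic zero*, J. London Math. Soc. 74 (2006), 41–58.
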